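\documentclass[11pt,letterpaper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=magenta]{hyperref}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}{Question}

\newcommand{\wone}{\mathsf{W[1]}}
\newcommand{\fpt}{\mathsf{FPT}}
\newcommand{\VC}{\mathsf{VC}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Approximating the VC and Littlestone Dimensions:\\ Ratio $2-\eps$ is W[1]-hard, and Hardness beyond $2$ is Equivalent to PIH}
\author{Claude}
\date{Autonomous unpublished manuscript}
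\maketitle

\begin{abstract}
We prove that it is $\wone$-hard to approximate the VC dimension or the Littlestone dimension of an explicitly given concept class within any ratio below $2$. Earlier inapproximability results for these problems needed the Exponential Time Hypothesis or other strong assumptions. The constant $2$ is a real boundary: ruling out FPT approximation within any one ratio above $2$ is equivalent to the Parameterized Inapproximability Hypothesis (PIH), and then every constant ratio is ruled out. We also exclude polynomial time $(\log n)^{1-\eps}$-approximation, unless 3SAT with $m$ clauses can be solved in time $2^{m^{1-\Omega(1)}}$. All three lower bounds come from one deterministic reduction, which carries the threshold graph composition of Lin, Ren, Sun and Wang from covering to shattering. The $\wone$-hardness proof starts from exact $k$-\textsc{Clique} and uses no PCP.
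\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{concept class} is a family $\C$ of subsets of a finite domain $X$. Its \emph{VC dimension} $\VC(\C)$ is the largest size of a set on which $\C$ realizes every pattern. It governs the sample complexity of PAC learning \cite{VC71,BEHW89}. Its \emph{Littlestone dimension} $\LD(\C)$ is the optimal mistake bound in online learning \cite{Lit88}. We study the complexity of computing these two numbers from the incidence matrix of $\C$. If the matrix has $n$ entries, then $\VC(\C)\le\LD(\C)\le\log n$. Both numbers can therefore be computed in time $n^{O(\log n)}$, and trivially approximated within $O(\log n)$. Papadimitriou and Yannakakis \cite{PY96} showed that the VC dimension is $\mathsf{LOGNP}$-complete, and Frances and Litman \cite{FL98} reduced it to the Littlestone dimension.

Because of the quasi-polynomial algorithms, we cannot expect $\mathsf{NP}$-hardness, and parameterized complexity is the natural place to look for lower bounds. Deciding whether $\VC(\C)\ge K$ is $\wone$-complete with parameter $K$ \cite{DEF93,DF95}. So exact computation is fixed parameter tractable (FPT) if and only if $\wone=\fpt$. This leaves the following question.
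\begin{center}
\textit{If $\wone\neq\fpt$, how well can the VC and Littlestone dimensions be approximated?}
\end{center}

The known lower bounds use other assumptions. Under the randomized Exponential Time Hypothesis (ETH), Manurangsi and Rubinstein \cite{MR17} ruled out polynomial time, and even $n^{\log^{1-o(1)}n}$ time, approximation within $2-\eps$ for the VC dimension and within some constant greater than $1$ for the Littlestone dimension. Manurangsi \cite{Man23} raised the ratio to $o(\log n)$ for polynomial time algorithms, under randomized Gap-ETH or the Strongish Planted Clique Hypothesis. To our knowledge, no constant ratio was known to be hard under $\wone\ne\fpt$, even for polynomial time. The choice of assumption matters all the more because ETH has recently been reported to be false (see \cite{MIT26}). Nothing below depends on the status of ETH.

\medskip\noindent\textbf{Barriers of previous approaches.}
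The earlier reductions inherit their gap from somewhere else, and the parameterized sources of gaps do not fit the problem.
\begin{itemize}
\item The reduction of \cite{MR17} starts from a PCP and has subexponential size. The reduction of \cite{Man23} starts from a biclique problem with a large gap, which is supplied by the assumption.
\item Approximating $k$-\textsc{Clique} is $\wone$-hard \cite{Lin21}, so one may try to make cliques the shattered sets. But some concept must contain the whole shattered set. A clique takes $k\log n$ bits to describe, while a concept in a class of FPT size has only $f(k)+O(\log n)$ bits.
\item A concept can afford to check a few constraints, with the choice depending on its pattern. However, a smaller shattered set fixes only a part of the pattern. The remaining part may then be used to steer away from the single violated constraint.
\end{itemize}

\medskip\noindent\textbf{Our results.}
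We overcome these obstacles with a new threshold graph composition. Our main theorem treats both dimensions at once.

\begin{theorem}
\label{thm:w1}
For every $\eps>0$, given a concept class $\C$ and a parameter $K$, it is $\wone$-hard to distinguish $\VC(\C)\ge K$ from $\LD(\C)\le(\frac12+\eps)K$. Hence, unless $\wone=\fpt$, neither dimension has an FPT approximation algorithm with a constant ratio below $2$.
\end{theorem}

We do not obtain a larger ratio from $\wone\neq\fpt$, and the next theorem explains why. The Parameterized Inapproximability Hypothesis (PIH) \cite{LRSZ20} is the parameterized counterpart of the PCP theorem. It follows from ETH \cite{GLRSW25}, and deriving it from $\wone\ne\fpt$ is a central open problem of the area (see \cite{GRS24}).

\begin{theorem}
\label{thm:pih}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] PIH holds.
\item[(b)] Neither dimension has an FPT approximation algorithm with any constant ratio.
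\item[(c)] For some $\gamma>2$, the VC dimension has no FPT $\gamma$-approximation algorithm.
\item[(d)] For some $\gamma>2$, the Littlestone dimension has no FPT $\gamma$-approximation algorithm.
\end{enumerate}
\end{theorem}

Together, the two theorems determine the FPT approximability of both dimensions for every constant ratio other than $2$ itself. A ratio below $2$ is achievable if and only if $\wone=\fpt$; the ``if'' direction holds because both exact problems are $2$-CSPs (see the Appendix). A ratio above $2$ is achievable if and only if PIH fails. In particular, an FPT $1000$-approximation would yield an FPT $2.01$-approximation. Other problems equivalent to PIH were found in \cite{KLM24}.

With different parameters, the same composition gives a nearly optimal ratio against polynomial time algorithms.

\begin{theorem}
\label{thm:poly}
Assume that for every $\gamma>0$, 3SAT with $m$ clauses cannot be solved in deterministic time $2^{m^{1-\gamma}}$. Then for every $\eps>0$, neither dimension can be approximated within $(\log n)^{1-\eps}$ in polynomial time.
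\end{theorem}

These results compare with earlier work as follows.
\begin{itemize}
\item \emph{Explicit classes.} Theorem~\ref{thm:w1} reaches the ratio of \cite{MR17} for the VC dimension and improves their ratio for the Littlestone dimension, under the weakest possible assumption for FPT algorithms. It does not give their quasi-polynomial time bound. Theorem~\ref{thm:poly} comes close to the ratio of \cite{Man23} under an assumption that has no gap and is weaker than ETH. A randomized variant of Theorem~\ref{thm:poly} may well be obtainable by feeding a short PCP into \cite{Man23}; our main contributions are Theorems~\ref{thm:w1} and~\ref{thm:pih}.
\item \emph{Succinct classes.} For classes described by circuits, Mossel and Umans \cite{MU02} found a change of complexity at the same ratio. Approximating the VC dimension is $\Sigma_3^p$-hard below $2$, and is possible in $\mathsf{AM}$ at $2$. We borrow two of their ideas: list-decodable codes for the lower bound, and the Sauer--Shelah lemma for the upper bound.
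\end{itemize}

\subsection{Our Techniques}
\label{subsec:tech}

Threshold graph composition originates in \cite{Lin18}. We start from the strong form that Lin, Ren, Sun and Wang \cite{LRSW23} used to show that constant approximation of $k$-\textsc{SetCover} is $\mathsf{W[2]}$-hard.

\medskip\noindent\textbf{The composition in \cite{LRSW23}.}
Their graph, first constructed in \cite{KL21}, has left parts $A_1,\ldots,A_k$ and right parts $B_1,\ldots,B_m$. Each $A_i$ is a copy of a code in $\Sigma^m$, and each $B_j$ is $\Sigma^k$. A vertex $a\in A_i$ is adjacent to $b\in B_j$ when $a_j=b_i$. So a vertex of $B_j$ is a short fingerprint of an entire $k$-tuple. Two properties drive their proof.
\begin{description}
\item[(i)] Any choice of one vertex from each $A_i$ has a common neighbor in \emph{every} part $B_j$.
\item[(ii)] Two different vertices of the same $A_i$ have common neighbors in only \emph{a few} parts $B_j$.
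\end{description}
Their covering instance makes a cheap solution name a fingerprint in many parts. By (ii), most of these fingerprints see at most one chosen vertex in each $A_i$, so they isolate a solution of the original instance.

\medskip\noindent\textbf{Our reduction.}
We observe that shattering also forces many parts to be used. The left vertices become domain elements, spread over $K$ positions. We give each of the $2^K$ patterns $y$ \emph{its own part} $B_y$. A concept is a pattern $y$ together with a fingerprint $b\in B_y$. It contains those neighbors of $b$ whose positions are switched on in $y$. By (i), a solution is shattered. By (ii), two conflicting elements in the same concept reveal its pattern up to a few candidates, and after that the concept is easy to learn. Thus all large shattered sets, and all long runs of mistakes, are essentially consistent with a single assignment. This already turns a gap $2$-CSP into a gap for both dimensions.

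To start without a gap, we need two more steps.

First, an adversary could omit all elements that mention one variable. We therefore let the elements be linear combinations of the variables, as in the reductions for $k$-\textsc{Clique} \cite{Lin21,KK22}. Then any constant fraction of the positions determines every variable. We extend (ii) from pairs of conflicting vertices to arbitrary inconsistent linear systems, so no linearity test is needed.

Second, we must catch a single violated constraint. We associate a Hadamard codeword with each test. A concept with pattern $y$ has to spell out a passing answer to every test whose codeword is at distance at least $(\frac12+\eps)K$ from $y$. There are only $O(1/\eps^2)$ such tests, so the class has FPT size. Once a learner sees a violated test, it knows that $y$ is not far from the codeword of that test. Predicting by this codeword costs at most $(\frac12+\eps)K$ mistakes.

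\section{Preliminaries}
\label{sec:prelims}

Logarithms are to base $2$. We identify a concept $c\in\C$ with its indicator function on $X$. The \emph{size} of a class is the number of entries of its incidence matrix, in which repeated rows are allowed. Both dimensions of the empty class are defined to be $0$.

Elements $e_1,\ldots,e_K\in X$ are \emph{shattered} if for every $y\in\{0,1\}^K$ some $c\in\C$ has $c(e_i)=y_i$ for all $i$. A \emph{mistake tree} of depth $K$ assigns an element $e_s\in X$ to each binary string $s$ of length less than $K$, so that for every $y\in\{0,1\}^K$ some $c\in\C$ has $c(e_{y_1\cdots y_{i-1}})=y_i$ for all $i$. The numbers $\VC(\C)$ and $\LD(\C)$ are the largest such $K$ in the two definitions. Clearly $\VC(\C)\le\LD(\C)$.

An \emph{online learner} receives elements of $X$ one at a time. It predicts the label of each under an unknown target $c\in\C$, and is then told the label. An element is \emph{positive} if it belongs to $c$. Our learners are deterministic and need not be efficient.

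\begin{lemma}[Littlestone \cite{Lit88}]
\label{lem:lit}
$\LD(\C)\le d$ if and only if some online learner makes at most $d$ mistakes for every target in $\C$ and every sequence of elements.
\end{lemma}

An algorithm is FPT if it runs in time $f(K)\cdot n^{O(1)}$, where $K$ is the parameter, $n$ is the input size and $f$ is computable. All our reductions are deterministic and many-one. A problem is $\wone$-hard if $k$-\textsc{Clique} has an FPT-reduction to it.

Let $D$ be either dimension. A \emph{$\gamma$-approximation algorithm} outputs a number between $D(\C)/\gamma$ and $D(\C)$. It is FPT if it is so with parameter $D(\C)$. For $\alpha\in(0,1)$, the \emph{$\alpha$-gap problem} for $D$ is to distinguish $D(\C)\ge K$ from $D(\C)\le\alpha K$, with parameter $K$. The two notions are related in the usual way.
\begin{itemize}
\item An FPT $\gamma$-approximation with $\gamma<1/\alpha$ solves the $\alpha$-gap problem. Run it for the time allowed for dimensions up to $K$, and accept if it does not halt or outputs more than $\alpha K$.
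\item An FPT algorithm for the $\alpha$-gap problem gives an FPT $(1/\alpha)$-approximation. Run it, with a clock, for parameters $1,2,\ldots$. If $K+1$ is the first parameter rejected, output $\alpha K$.
\end{itemize}

An instance of \emph{$2$-CSP} has $k$ variables over an alphabet of size $n$, and at most one binary constraint on each pair of variables. The parameter is $k$. The \emph{$\eta$-gap $2$-CSP} problem is to distinguish satisfiable instances from those in which every assignment violates at least an $\eta$ fraction of the constraints.

\begin{hypothesis}[PIH \cite{LRSZ20}, in the form used in \cite{GRS24}]
For some $\eta>0$, $\eta$-gap $2$-CSP has no FPT algorithm.
\end{hypothesis}

The following PCP theorem is used only for Theorem~\ref{thm:poly}.

\begin{lemma}[Dinur \cite{Din07}]
\label{lem:dinur}
There are a constant $\eta_0>0$ and a polynomial time algorithm that maps a 3-CNF formula $\varphi$ with $m$ clauses to a 3-CNF formula $\psi$ with at most $m(\log m)^{O(1)}$ variables and clauses, with the following properties. If $\varphi$ is satisfiable, then so is $\psi$. Otherwise, every assignment violates at least an $\eta_0$ fraction of the clauses of $\psi$.
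\end{lemma}

\section{Linear Threshold Graphs}
\label{sec:graph}

In this section we extend the threshold graphs of \cite{KL21,LRSW23}, built from Reed--Solomon codes, to linear combinations of codewords.

Let $\F$ be a field of prime order $q$, and let $k,r,t$ be positive integers. Write $P$ for the $\F$-vector space of univariate polynomials of degree less than $r$, so that $|P|=q^r$. An \emph{assignment} is a vector $x\in P^k$. Let $V$ be a finite set of \emph{views}, where each view $v$ comes with a matrix $L_v\in\F^{t\times k}$. The matrix acts on $P^k$ as well as on $\F^k$.

A \emph{labelled view} is a pair $(v,\lambda)\in V\times P^t$. A set $Z$ of labelled views is \emph{consistent} if some assignment $x$ satisfies $L_vx=\lambda$ for all $(v,\lambda)\in Z$. For example, a set that gives two different labels to one view is inconsistent.

\begin{definition}[Linear threshold graph]
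\label{def:graph}
Let $J$ be an index set with $|J|\le q$, and fix distinct points $z_j\in\F$ for $j\in J$. The linear threshold graph is the following bipartite graph.
\begin{itemize}
\item The left side is $A=V\times P^t$.
\item The right side is the disjoint union of parts $B_j$ for $j\in J$, each a copy of $\F^k$.
\item A vertex $(v,\lambda)\in A$ is adjacent to $b\in B_j$ if and only if $\lambda(z_j)=L_vb$, where $\lambda$ is evaluated entry by entry.
\end{itemize}
\end{definition}

When $t=1$ and the matrices are the $k$ unit row vectors, this is the graph described in Section~\ref{subsec:tech}.

\begin{lemma}
\label{lem:threshold}
Let $Z\subseteq A$.
\begin{enumerate}
\item[(i)] If $Z$ is consistent, then it has a common neighbor in every part $B_j$.
\item[(ii)] If $Z$ is inconsistent, then it has a common neighbor in at most $r-1$ parts.
\end{enumerate}
\end{lemma}

\begin{proof}
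If $x$ witnesses consistency, then $x(z_j)\in B_j$ is a common neighbor. This proves (i).

For (ii), stack the matrices of the members of $Z$ into one matrix $L$ over $\F$, and stack their labels into one vector $\lambda$ over $P$. The system $Lx=\lambda$ splits into $r$ independent systems over $\F$, one for each coefficient of the polynomials. One of them has no solution. Hence there is a row vector $\mu$ over $\F$ such that $\mu L=0$ and $\mu\lambda$ is a nonzero polynomial. If $b\in B_j$ is a common neighbor of $Z$, then $\lambda(z_j)=Lb$, and so $(\mu\lambda)(z_j)=\mu Lb=0$. The polynomial $\mu\lambda$ has at most $r-1$ roots.
\end{proof}

\section{Proof of the Main Theorems}
\label{sec:main}

All our reductions pass through one intermediate object.

\begin{definition}[Test system]
A \emph{test system} $\Gamma$ consists of $\F,k,r,t,V$ and $(L_v)_{v\in V}$ as above, together with:
\begin{itemize}
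\item a set $\Lambda_v\subseteq P^t$ of permitted labels for every $v\in V$;
\item a possibly empty set $\T$ of \emph{tests}. Each test $\tau$ has a nonempty scope $S_\tau\subseteq V$ of size at most $w$, and a set $\Omega_\tau$ of accepted maps $S_\tau\to P^t$.
\end{itemize}
A \emph{labelling} is a partial map $\sigma$ on $V$ with $\sigma(v)\in\Lambda_v$ for all $v\in\dom\sigma$. We regard it as a set of labelled views. It \emph{violates} $\tau$ if $S_\tau\subseteq\dom\sigma$ and $\sigma|_{S_\tau}\notin\Omega_\tau$. It is \emph{valid} if it is consistent and violates no test. We write $\OPT(\Gamma)$ for the largest size of the domain of a valid labelling.
\end{definition}

\begin{theorem}
\label{thm:composition}
Let $\Gamma$ be a test system and let $\eps\in(0,\frac12)$. Let $R\ge\max\{1,|\T|\}$ be a power of two, put $K=R|V|$, and suppose that $q\ge 2^K$. Set
\[
(\ell,\Delta)=
\begin{cases}
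(0,\ 0) & \text{if } \T=\emptyset,\\
\left(\lfloor 1/(4\eps^2)\rfloor,\ (\tfrac12+\eps)K+|V|\right) & \text{otherwise.}
\end{cases}
\]
There is a reduction that outputs a concept class $\C$ with the following properties.
\begin{itemize}
\item (Completeness) If $\OPT(\Gamma)=|V|$, then $\VC(\C)\ge K$.
\item (Soundness) $\LD(\C)\le R\cdot\OPT(\Gamma)+\Delta+r(k+w\ell+1)$.
\item The size of $\C$ is at most $q^{\,k+2+rt(1+w\ell)}$. The running time is polynomial in this bound and in the size of $\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
A \emph{position} is a pair $(v,\rho)\in V\times[R]$, and a \emph{pattern} is a vector $y\in\{0,1\}^{V\times[R]}$. We use the linear threshold graph whose index set $J$ is the set of all $2^K$ patterns.

Give each test $\tau$ its own row $h_\tau$ of a Hadamard matrix of order $R$. Define the pattern $u_\tau$ by $(-1)^{u_\tau(v,\rho)}=h_\tau(\rho)$. For a pattern $y$, let
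\[
\T(y)=\{\tau\in\T:\ y \text{ and } u_\tau \text{ differ in at least } (\tfrac12+\eps)K \text{ positions}\}.
\]
We claim that $|\T(y)|\le\ell$. Write $\hat y$ and $\hat u_\tau$ for the $\pm1$ versions of the patterns. The vectors $\hat u_\tau$ are pairwise orthogonal and have squared norm $K$, so Bessel's inequality gives $\sum_\tau\langle\hat y,\hat u_\tau\rangle^2\le K^2$. Every $\tau\in\T(y)$ contributes at least $4\eps^2K^2$ to this sum, which proves the claim.

The class $\C$ is defined as follows.
\begin{itemize}
\item The domain is $X=\{(v,\rho,\lambda): v\in V,\ \rho\in[R],\ \lambda\in\Lambda_v\}$.
\item There is a concept for every triple $(y,b,\theta)$, where $y$ is a pattern, $b\in B_y$, and $\theta=(\theta_\tau)_{\tau\in\T(y)}$ with $\theta_\tau\in\Omega_\tau$.
\item The concept $(y,b,\theta)$ contains $(v,\rho,\lambda)$ if and only if
\begin{description}
\item[(C1)] $y(v,\rho)=1$,
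\item[(C2)] $(v,\lambda)$ is adjacent to $b$ in the threshold graph, and
\item[(C3)] $\theta_\tau(v)=\lambda$ for every $\tau\in\T(y)$ with $v\in S_\tau$.
\end{description}
\end{itemize}
There are at most $Kq^{rt}$ elements and at most $2^Kq^{k}q^{rtw\ell}$ concepts. Since $K\le2^K\le q$, the bounds on size and time follow.

\medskip
For completeness, let $\sigma$ be a valid labelling with domain $V$. Consider the $K$ elements $(v,\rho,\sigma(v))$. Given a pattern $y$, let $b\in B_y$ be a common neighbor of $\sigma$, which exists by Lemma~\ref{lem:threshold}(i), and let $\theta_\tau=\sigma|_{S_\tau}$. Conditions (C2) and (C3) hold for all $K$ elements. So the concept $(y,b,\theta)$ contains $(v,\rho,\sigma(v))$ exactly when $y(v,\rho)=1$, and the elements are shattered.

\medskip
For soundness, by Lemma~\ref{lem:lit} it suffices to describe a learner and count its mistakes. Let $c=(y,b,\theta)$ be the target. The learner works in up to three stages.

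In Stages 1 and 2 it keeps a consistent labelling $\sigma$ and a guess $u$ for the pattern. Initially $\sigma$ is empty and $u$ is all zero. On an element that it has seen before, the learner repeats the known label. It treats a new element $(v,\rho,\lambda)$ as follows.
\begin{itemize}
\item If $(v,\lambda)\in\sigma$, it predicts $u(v,\rho)$. We call such an element \emph{expected}.
\item Otherwise it predicts $0$. If this is a mistake, it forms $Z=\sigma\cup\{(v,\lambda)\}$. If $Z$ is inconsistent, it moves to Stage 3. If $Z$ is consistent, then $v\notin\dom\sigma$, and it replaces $\sigma$ by $Z$.
\end{itemize}
The learner starts in Stage 1. The first time that $\sigma$ violates some test $\tau$, it sets $u=u_\tau$ and moves to Stage 2. The guess $u$ never changes again.

Every member of $\sigma$ comes from a positive element, so it satisfies (C2) and (C3). These two conditions do not involve $\rho$. Hence
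\begin{equation}
\label{eq:label}
c(v,\rho,\sigma(v))=y(v,\rho)\qquad\text{for all } v\in\dom\sigma \text{ and } \rho\in[R].
\end{equation}

\emph{Stage 1.} Let $\sigma_1$ be the last valid labelling that the learner holds. Apart from a possible final mistake that ends the stage, every mistake is made on an element $(v,\rho,\sigma_1(v))$ with $v\in\dom\sigma_1$. No element causes two mistakes. So this stage has at most $R\cdot\OPT(\Gamma)+1$ mistakes.

\emph{Stage 2.} This stage occurs only if $\T\neq\emptyset$. Let $\tau$ be the violated test. If $\tau$ belonged to $\T(y)$, then (C3) would give $\sigma|_{S_\tau}=\theta_\tau\in\Omega_\tau$, a contradiction. So $y$ and $u=u_\tau$ differ in fewer than $(\frac12+\eps)K$ positions. By \eqref{eq:label}, a mistake on an expected element happens only at one of these positions. Since $\sigma(v)$ never changes once it is defined, each position accounts for at most one such mistake.

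Every other mistake enlarges $\dom\sigma$ or ends the stage. As $\dom\sigma$ is nonempty when the stage begins, there are at most $|V|$ of these. So this stage has at most $\Delta$ mistakes.

\emph{Stage 3.} The learner now holds an inconsistent set $Z$, and by (C2) the vertex $b\in B_y$ is a common neighbor of $Z$. By Lemma~\ref{lem:threshold}(ii), the learner can list at most $r-1$ candidate patterns, one of which is $y$. It tries them in turn.

During the trial of $y'$, it predicts $1$ if and only if the element lies in every concept with pattern $y'$ that agrees with the labels received during this trial. It abandons the trial after $k+w\ell+1$ mistakes. We show that the trial of $y$ is never abandoned.

In that trial, the target is always among the agreeing concepts, so only positive elements can cause mistakes. Call a view \emph{recorded} if it belongs to an earlier positive element of the trial. Call it \emph{tested} if it lies in the scope of a test in $\T(y)$. There are at most $w\ell$ tested views. Let $W\subseteq\F^k$ be the span of the rows of the matrices of all recorded views.

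Suppose that a positive element $(v,\rho,\lambda)$ arrives, that the rows of $L_v$ lie in $W$, and that $v$ is recorded or not tested. We check that every agreeing concept $(y,b',\theta')$ contains this element.
\begin{itemize}
\item Condition (C1) depends only on $y$.
\item For every recorded view $v'$, condition (C2) gives $L_{v'}b'=L_{v'}b$. Hence $b'-b$ is annihilated by $W$, and $L_vb'=L_vb=\lambda(z_y)$.
\item If $v$ is not tested, then (C3) is vacuous. Otherwise there is an earlier positive element $(v,\rho_0,\lambda_0)$. For every $\tau\in\T(y)$ with $v\in S_\tau$, we then have $\theta'_\tau(v)=\lambda_0=\theta_\tau(v)=\lambda$.
\end{itemize}
So the learner predicts $1$, correctly. It follows that each mistake in this trial increases $\dim W$ or records a new tested view. This can happen at most $k+w\ell$ times. Thus Stage 3 has at most $(r-1)(k+w\ell+1)$ mistakes.

The sum of the three bounds is at most $R\cdot\OPT(\Gamma)+\Delta+r(k+w\ell+1)$.
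\end{proof}

We first apply the composition to exact $k$-\textsc{Clique}.

\begin{theorem}[Theorem~\ref{thm:w1}, restated with a rescaled $\eps$]
\label{thm:w1re}
For every $\eps\in(0,\frac16)$, there is a reduction that maps an $n$-vertex graph $G$ and an integer $k\ge2$ to a class $\C$ and an integer $K$ depending only on $k$ and $\eps$. It runs in time $f(k)\cdot n^{O(1/\eps^2)}$. If $G$ has a $k$-clique, then $\VC(\C)\ge K$. Otherwise $\LD(\C)\le(\frac12+3\eps)K$.
\end{theorem}

\begin{proof}
Let $Q=\lceil1/\eps\rceil$ and $V=\{0,\ldots,Q-1\}^k$. An \emph{$i$-pair} consists of two views that differ in coordinate $i$ and nowhere else. There is one test for each choice of indices $i<j$, an $i$-pair $(a,a')$ and a $j$-pair $(d,d')$. Its scope is $\{a,a',d,d'\}$. We take
\begin{itemize}
\item $r=k$, $t=1$, $w=4$ and $\ell=\lfloor1/(4\eps^2)\rfloor$;
\item $R$ to be the least power of two that is at least $|\T|$ and at least $\big(|V|+k(k+4\ell+1)\big)/\eps$;
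\item $K=R|V|$;
\item $q$ to be a prime between $q_0$ and $2q_0$, where $q_0=\max\{2^K,\lceil n^{1/k}\rceil\}$.
\end{itemize}
Since $|P|=q^k\ge n$, we may identify the vertices of $G$ with distinct elements of $P$. Since $q>Q$, the numbers $0,\ldots,Q-1$ are distinct in $\F$. For $a\in V$, let $L_a$ be the row vector $a$, and let $\Lambda_a=P$. The test given by $i,j,a,a',d,d'$ accepts $\sigma$ if and only if
\[
\frac{\sigma(a)-\sigma(a')}{a_i-a'_i}\qquad\text{and}\qquad\frac{\sigma(d)-\sigma(d')}{d_j-d'_j}
\]
are adjacent vertices of $G$. When $\sigma$ is consistent with an assignment $x$, these two polynomials are $x_i$ and $x_j$. Call this test system $\Gamma$, and let $\C$ be the class from Theorem~\ref{thm:composition}.

If $x_1,\ldots,x_k$ form a clique, then $\sigma(a)=\sum_ia_ix_i$ is a valid labelling of all of $V$. Hence $\VC(\C)\ge K$.

Conversely, suppose that a valid labelling $\sigma$ has $|\dom\sigma|>|V|/Q$. Let $x$ witness its consistency. For each $i$, the set $V$ is partitioned into $|V|/Q$ lines in direction $i$, so $\dom\sigma$ contains an $i$-pair. For all $i<j$, it therefore contains the scope of a test for $i$ and $j$, and this test shows that $x_i$ and $x_j$ are adjacent vertices. So $G$ has a $k$-clique.

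Thus, if $G$ has no $k$-clique, then $\OPT(\Gamma)\le\eps|V|$, and
\[
\LD(\C)\le\eps K+(\tfrac12+\eps)K+|V|+k(k+4\ell+1)\le(\tfrac12+3\eps)K.
\]

Finally, $q^k\le4^k2^{Kk}n$. The size of $\C$ is at most $q^{k+2+k(1+4\ell)}\le(q^k)^{3+4\ell}$, and $\Gamma$ can be written down in time $f(k)\cdot(q^k)^{O(1)}$. This gives the running time.
\end{proof}

Next we turn to PIH. Here the instance already has a gap, and we need no tests.

\begin{lemma}
\label{lem:fromcsp}
For all constants $\eta,\alpha\in(0,1)$, there is an FPT-reduction from $\eta$-gap $2$-CSP to the problem of distinguishing $\VC(\C)\ge K$ from $\LD(\C)\le\alpha K$.
\end{lemma}

\begin{proof}
Let the instance have $k\ge2$ variables, at least one constraint, and alphabet size $n$. Choose a constant $s$ with $(1-\eta)^s\le\alpha/2$. Let $V$ be the set of all $s$-tuples of constraints, so that $|V|\le k^{2s}$. We take
\begin{itemize}
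\item $r=k$, $t=2s$ and $\T=\emptyset$;
\item $R$ to be the least power of two that is at least $2k(k+1)/\alpha$, and $K=R|V|$;
\item $q$ as in the previous proof.
\end{itemize}
Identify the alphabet with a subset of $P$. The rows of $L_v$ are the unit vectors that select the two variables of each of the $s$ constraints in $v$. A label belongs to $\Lambda_v$ if each of its $s$ pairs of entries is a pair of alphabet symbols satisfying the corresponding constraint. Call this test system $\Gamma$, and let $\C$ be the class from Theorem~\ref{thm:composition}.

A satisfying assignment $x$ gives the valid labelling $v\mapsto L_vx$ on all of $V$. So $\VC(\C)\ge K$ in that case.

Now suppose that every assignment violates at least an $\eta$ fraction of the constraints. Let $\sigma$ be valid, and let $x\in P^k$ witness its consistency. Replace the entries of $x$ that lie outside the alphabet by arbitrary symbols. No view in $\dom\sigma$ reads such an entry, so the result satisfies every constraint in every view of $\dom\sigma$. Hence $\OPT(\Gamma)\le(1-\eta)^s|V|$, and
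\[
\LD(\C)\le\alpha K/2+k(k+1)\le\alpha K.
\]
The size of $\C$ is at most $q^{k+2+2sk}\le f(k)\cdot n^{O(s)}$, and the running time has the same form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pih}]
By Lemma~\ref{lem:fromcsp} and the inequality $\VC\le\LD$, statement (a) implies that no $\alpha$-gap problem for either dimension is FPT. This gives (b). Clearly (b) implies both (c) and (d).

Suppose that (a) fails. Then $\eta$-gap $2$-CSP is FPT for every $\eta>0$. By Lemma~\ref{lem:tocsp} in the Appendix, the $(\frac12-\eps)$-gap problems for both dimensions are FPT for every $\eps\in(0,\frac12)$. So both dimensions have FPT $\gamma$-approximations for every $\gamma>2$, and both (c) and (d) fail.
\end{proof}

For the last application, we let $K$ grow almost as fast as the logarithm of the size of the class.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We may assume that $\eps<1$. Put $\beta=\eps/6$. Given a 3-CNF formula with $m$ clauses, where $m$ is large, apply Lemma~\ref{lem:dinur} to get $\psi$. Let $N=m(\log m)^{O(1)}$, with $N\ge m$, bound the numbers of variables and clauses of $\psi$. By repeating literals, we may assume that each clause has exactly three. We take
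\begin{itemize}
\item $k=\lceil N^\beta\rceil$ and $K=\lceil N^{1-2\beta}\rceil$;
\item $q$ to be a prime between $2^K$ and $2^{K+1}$;
\item $r=\big\lceil\lceil N/k\rceil/K\big\rceil=O(N^\beta)$;
\item $s=\lceil(\ln K)/\eta_0\rceil$, $t=3s$, $R=1$ and $\T=\emptyset$.
\end{itemize}
Split the variables of $\psi$ into $k$ blocks of size at most $\lceil N/k\rceil$. Since $q^r\ge2^{\lceil N/k\rceil}$, the truth assignments to each block can be encoded as distinct elements of $P$. The \emph{type} of a clause is the triple in $[k]^3$ that lists the blocks of its literals. A set of types is \emph{heavy} if at least an $\eta_0$ fraction of the clauses have their type in it.

We choose $K$ views one after another, each an $s$-tuple of types. A view \emph{avoids} a set of types if none of its entries lies in the set. Consider the potential
\[
\Phi=\sum_{Y\text{ heavy}}2^{\,\text{number of chosen views that avoid } Y}.
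\]
Initially $\Phi\le2^{k^3}$. The types of $s$ independent random clauses avoid a given heavy set with probability at most $(1-\eta_0)^s\le1/K$. So some next view multiplies $\Phi$ by at most $1+1/K$, and we find it by trying all $k^{3s}$ tuples. At the end, $\Phi\le e\cdot2^{k^3}$. Therefore each heavy set is avoided by at most $k^3+1$ of the $K$ views, counted with repetition.

The rows of $L_v$ select the three blocks of each of the $s$ types in $v$. A label belongs to $\Lambda_v$ if each of its $s$ triples encodes assignments to these three blocks that satisfy all clauses of that type. Here the $i$-th literal of a clause is evaluated under the $i$-th entry of the triple. Call this test system $\Gamma$, and let $\C$ be the class from Theorem~\ref{thm:composition}.

If $\psi$ is satisfiable, then $\OPT(\Gamma)=|V|=K$, and $\VC(\C)\ge N^{1-2\beta}$.

Otherwise, let $\sigma$ be valid, with witness $x$. Decode $x$ into a truth assignment, using arbitrary values on blocks where $x_i$ is not an encoding. The types of the violated clauses form a heavy set, and every view in $\dom\sigma$ avoids it. Hence
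\[
\LD(\C)\le k^3+1+r(k+1)=O(N^{3\beta}).
\]

The size $n$ of $\C$ satisfies $\log n\le(K+1)(k+2+3sr)=O(N^{1-\beta}\log N)$. Since $3\beta<1-\beta$, the whole construction takes time $2^{O(N^{1-\beta}\log N)}$.

For large $m$ we have $\log n\le N$. So on a satisfiable formula, a $(\log n)^{1-\eps}$-approximation of either dimension outputs at least $N^{1-2\beta}/N^{1-6\beta}=N^{4\beta}$. On an unsatisfiable formula it outputs $O(N^{3\beta})$. If it ran in polynomial time, we could decide 3SAT in time $2^{m^{1-\beta/2}}$ for all large $m$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that FPT approximation of the VC and Littlestone dimensions is $\wone$-hard below ratio $2$, and that its hardness above $2$ is equivalent to PIH. We close with three questions.

Theorem~\ref{thm:pih} concerns FPT algorithms. A lower bound against polynomial time may use dimensions as large as $\log n$, so it need not imply PIH.

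\begin{question}
Does $\wone\neq\fpt$ rule out polynomial time approximation of the VC dimension within some ratio greater than $2$?
\end{question}

For polynomial time algorithms, the weakest possible assumption is that the exact problem is hard. Our parameter $K$ grows too quickly with $k$ to give a reduction from it.

\begin{question}
Is approximating the VC dimension within $2-\eps$ complete for $\mathsf{LOGNP}$?
\end{question}

Finally, the exponent of the reduction in Lemma~\ref{lem:fromcsp} grows with the ratio.

\begin{question}
Does PIH rule out FPT approximation of the VC dimension within $K^{\Omega(1)}$, where $K$ is the dimension?
\end{question}

\begin{thebibliography}{GLRSW25}
\small

\bibitem[BEHW89]{BEHW89} A.~Blumer, A.~Ehrenfeucht, D.~Haussler and M.~K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36(4), 1989.

\bibitem[BPS09]{BPS09} S.~Ben-David, D.~P\'al and S.~Shalev-Shwartz. Agnostic online learning. In \emph{COLT}, 2009.

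\bibitem[DEF93]{DEF93} R.~G. Downey, P.~A. Evans and M.~R. Fellows. Parameterized learning complexity. In \emph{COLT}, 1993.

\bibitem[DF95]{DF95} R.~G. Downey and M.~R. Fellows. Parameterized computational feasibility. In \emph{Feasible Mathematics II}, 1995.

\bibitem[Din07]{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54(3), 2007.

\bibitem[FL98]{FL98} M.~Frances and A.~Litman. Optimal mistake bound learning is hard. \emph{Inform. and Comput.}, 144(1), 1998.

\bibitem[GLRSW25]{GLRSW25} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun and K.~Wu. Parameterized inapproximability hypothesis under ETH. \emph{J. ACM}, 72(5), 2025.

\bibitem[GRS24]{GRS24} V.~Guruswami, X.~Ren and S.~Sandeep. Baby PIH: Parameterized inapproximability of Min CSP. In \emph{CCC}, 2024. arXiv:2310.16344.

\bibitem[KK22]{KK22} Karthik C.~S. and S.~Khot. Almost polynomial factor inapproximability for parameterized $k$-Clique. In \emph{CCC}, 2022.

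\bibitem[KL21]{KL21} Karthik C.~S. and I.~Livni Navon. On hardness of approximation of parameterized Set Cover and Label Cover: Threshold graphs from error correcting codes. In \emph{SOSA}, 2021.

\bibitem[KLM24]{KLM24} Karthik C.~S., E.~Lee and P.~Manurangsi. On equivalence of parameterized inapproximability of $k$-Median, $k$-Max-Coverage, and 2-CSP. In \emph{IPEC}, 2024.

\bibitem[Lin18]{Lin18} B.~Lin. The parameterized complexity of the $k$-Biclique problem. \emph{J. ACM}, 65(5), 2018.

\bibitem[Lin21]{Lin21} B.~Lin. Constant approximating $k$-Clique is W[1]-hard. In \emph{STOC}, 2021.

\bibitem[Lit88]{Lit88} N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2(4), 1988.

\bibitem[LRSW23]{LRSW23} B.~Lin, X.~Ren, Y.~Sun and X.~Wang. Constant approximating parameterized $k$-SetCover is W[2]-hard. In \emph{SODA}, 2023.

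\bibitem[LRSZ20]{LRSZ20} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh and M.~Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. In \emph{SODA}, 2020.

\bibitem[Man23]{Man23} P.~Manurangsi. Improved inapproximability of VC dimension and Littlestone's dimension via (unbalanced) biclique. In \emph{ITCS}, 2023.

\bibitem[MIT26]{MIT26} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem[MR17]{MR17} P.~Manurangsi and A.~Rubinstein. Inapproximability of VC dimension and Littlestone's dimension. In \emph{COLT}, 2017.

\bibitem[MU02]{MU02} E.~Mossel and C.~Umans. On the complexity of approximating the VC dimension. \emph{J. Comput. Syst. Sci.}, 65(4), 2002.

\bibitem[PY96]{PY96} C.~H. Papadimitriou and M.~Yannakakis. On limited nondeterminism and the complexity of the V-C dimension. \emph{J. Comput. Syst. Sci.}, 53(2), 1996.

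\bibitem[Sau72]{Sau72} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13(1), 1972.

\bibitem[She72]{She72} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41(1), 1972.

\bibitem[VC71]{VC71} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16(2), 1971.

\end{thebibliography}

\section*{Appendix}

We reduce approximation within a ratio above $2$ to gap $2$-CSP. The CSP simply asks for a shattered set, or a mistake tree, together with a concept for each pattern. An almost satisfying assignment realizes half of the patterns up to a few errors, and this is impossible when the dimension is noticeably below $K/2$.

For the VC dimension we use the Sauer--Shelah lemma \cite{Sau72,She72}. It states that a class of VC dimension at most $d$ has at most $\binom{K}{\le d}=\sum_{i\le d}\binom Ki$ different restrictions to any set of at most $K$ elements. For the Littlestone dimension we use the counting argument of \cite{BPS09}. With $H$ the binary entropy function, we also use the standard estimates $\binom{K}{\le\delta K}\le2^{H(\delta)K}$ for $\delta\le\frac12$, and $H(\frac12-\eps)\le1-2\eps^2$.

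\begin{lemma}
\label{lem:tocsp}
For every $\eps\in(0,\frac12)$ there is $\eta>0$ such that the $(\frac12-\eps)$-gap problems for the VC dimension and for the Littlestone dimension have FPT-reductions to $\eta$-gap $2$-CSP.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,\frac14)$ with $H(2\eta)\le\eps^2$. Let $(\C,K)$ be the input. If $K<1/\eps^2$, or if the class or its domain is empty, we solve the instance by exhaustive search in polynomial time and output a fixed instance. Otherwise we build the following $2$-CSP.
\begin{itemize}
\item For every $y\in\{0,1\}^K$, there is a variable $c_y$ ranging over $\C$.
\item For the VC dimension, there are variables $e_1,\ldots,e_K$ ranging over $X$, and we write $e(y,i)=e_i$.
\item For the Littlestone dimension, there is instead a variable $e_s$ ranging over $X$ for every binary string $s$ of length less than $K$, and we write $e(y,i)=e_{y_1\cdots y_{i-1}}$.
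\item For every $y$ and every $i\in[K]$, there is the constraint $c_y(e(y,i))=y_i$.
\end{itemize}
There are at most $2^{K+1}$ variables. By definition, the CSP is satisfiable if and only if the dimension is at least $K$.

Suppose that the dimension is $d\le(\frac12-\eps)K$, and that some assignment violates less than an $\eta$ fraction of the constraints. Let $I(y)$ be the set of indices $i$ for which the constraint $(y,i)$ is violated. Call $y$ \emph{good} if $|I(y)|\le2\eta K$. By Markov's inequality, more than $2^{K-1}$ patterns are good. We claim that the number of good patterns is at most
\[
\binom{K}{\le d}\cdot\binom{K}{\le2\eta K}.
\]

For the VC dimension, $y$ is determined by $I(y)$ and the vector $(c_y(e_1),\ldots,c_y(e_K))$. By the Sauer--Shelah lemma, this vector takes at most $\binom K{\le d}$ values.

For the Littlestone dimension, fix a learner that makes at most $d$ mistakes, as in Lemma~\ref{lem:lit}. Run it on the sequence $e(y,1),\ldots,e(y,K)$ with target $c_y$. Let $M(y)$ be the set of rounds in which it errs, so that $|M(y)|\le d$. The pair $(I(y),M(y))$ determines $y$, by induction on $i$. Indeed, suppose that we know $y_1,\ldots,y_{i-1}$ and the first $i-1$ labels. Then we know the first $i$ elements, and hence the learner's $i$-th prediction. The set $M(y)$ gives the label $c_y(e(y,i))$, and the set $I(y)$ then gives $y_i$. This proves the claim.

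In both cases,
\[
2^{K-1}<2^{(1-2\eps^2)K}\cdot2^{\eps^2K}=2^{(1-\eps^2)K},
\]
which contradicts $K\ge1/\eps^2$. So every assignment violates at least an $\eta$ fraction of the constraints.
\end{proof}

\end{document}
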